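\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\NED}{\mathit{NED}}
\newcommand{\CNED}{\mathit{CNED}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\lcap}{cap}
\DeclareMathOperator{\scap}{Cap}

\begin{document}
\title{Conformal removability and David homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that David homeomorphisms do not preserve conformal removability, answering a question of Lyubich--Merenkov--Mukherjee--Ntalampekos. In fact, no integrability condition on the distortion that is weaker than boundedness suffices, even for sets that are negligible for extremal distance. We then characterize the compact sets all of whose David images are removable: they are the sets of area zero that are removable for continuous functions with gradient in $L^2/\log L$. The necessity of this condition uses the recently announced equivalence of conformal and Sobolev removability. As an application, David images of boundaries of H\"older domains are removable. Finally, a David homeomorphism does preserve removability if the set where its distortion exceeds $t$ has capacity tending to zero as $t\to\infty$.
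\end{abstract}
\maketitle

\section{Introduction}

Uniqueness problems in conformal welding, in the mating of dynamical systems, and in uniformization by circle domains all lead to the problem of \textit{conformal removability}. A compact set $E\subset\C$ is conformally removable if each homeomorphism of $\C$ that is conformal on $\C\setminus E$ is affine. One of the basic features of this class of sets, a consequence of the measurable Riemann mapping theorem, is that it is invariant under quasiconformal maps.

Several constructions in complex dynamics, such as the parabolic surgery of Ha\"issinsky \cite{Hai} and the Siegel disk surgery of Petersen--Zakeri \cite{PZ}, require maps of unbounded distortion. Let $f$ be an orientation-preserving homeomorphism of class $W^{1,1}_{\loc}$ on an open set $U\subset\C$, with $Df=0$ a.e.\ on $\{J_f=0\}$. Its \textit{distortion} is $K_f=\|Df\|^2/J_f$ where $J_f>0$, and $K_f=1$ elsewhere. We say that $f$ is a \textit{David map} \cite{Dav} if $e^{\alpha K_f}$ is integrable on $U$ with respect to spherical measure for some $\alpha>0$.

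Zakeri \cite{Zak} proved that the image of a circle under a David homeomorphism of the plane is conformally removable. Lyubich--Merenkov--Mukherjee--Ntalampekos \cite[Theorem 2.7]{LMMN} extended this to all sets that are removable for continuous $W^{1,1}$ functions, in particular to boundaries of John domains, and applied it to Julia sets, limit sets, and matings. They pointed out that the following is not known \cite[Section 2]{LMMN}.

\begin{question}\label{question}
Do David homeomorphisms preserve conformal removability?
\end{question}

Our first theorem gives a negative answer, which persists however fast the distribution function of $K_f$ is required to decay. Recall from Ahlfors--Beurling \cite{AB} that a compact set $E\subset\C$ is $\NED$, or negligible for extremal distance, precisely when each conformal embedding of $\widehat\C\setminus E$ into $\widehat\C$ is the restriction of a M\"obius transformation. This is much stronger than conformal removability; for instance, it fails for a segment. We write $|A|$ for the area of $A$.

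\begin{theorem}[Non-invariance]\label{theorem:example}
Let $\omega\colon[1,\infty)\to(0,\infty)$ be non-increasing. There exist a homeomorphism $f$ of $\C$, equal to the identity outside a disk, and a Cantor set $E\subset\C$ with the following properties.
\begin{enumerate}[\upshape(i)]
\item Both $f$ and $f^{-1}$ are David maps of class $W^{1,2}_{\loc}$, and
$$|\{K_f>t\}|+|\{K_{f^{-1}}>t\}|\leq\omega(t)\quad\text{for all } t\geq1.$$
\item The set $E$ is $\NED$, and hence conformally removable.
\item The set $f(E)$ is not conformally removable.
\end{enumerate}
\end{theorem}

Given a non-decreasing function $\Phi\colon[1,\infty)\to[0,\infty)$, the choice $\omega(t)=2^{-t}/(1+\Phi(t+1))$ makes $\Phi(K_f)$ locally integrable. Thus, among classes of maps defined by the integrability of the distortion, only the quasiconformal class preserves removability. One can also pass through $E$ a Jordan curve that is locally polygonal away from $E$. By Morera's theorem this curve is removable, while its image under $f$ is not.

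Theorem \ref{theorem:example} is proved in Section \ref{section:example}. The set $f(E)$ is a product of Cantor sets, and it is non-removable by a theorem of Wu \cite{Wu}. Such products were used by Rajala \cite{Raj} to disprove the rigidity conjecture of He--Schramm. Related constructions of Koskela \cite{Kos} show that $W^{1,p}$-removability depends on $p$.

In view of Theorem \ref{theorem:example}, we ask which sets do remain removable under all David homeomorphisms. For quasiconformal maps the answer was obtained very recently. Building on a theorem announced by OpenAI \cite{Ope}, Ntalampekos \cite{N26} showed that a compact set is conformally removable if and only if it is removable for continuous $W^{1,2}$ functions. For David maps, the relevant space is given by the function
$$P(t)=\frac{t^2}{\log(e+t)}.$$
We say that a compact set $E$ is \textit{removable for continuous $W^{1,P}$ functions} if the following holds. Whenever $u\colon\C\to\R$ is continuous, $u\in W^{1,1}_{\loc}(\C\setminus E)$, and $\int_{B\setminus E}P(|\nabla u|)<\infty$ for each disk $B$, we have $u\in W^{1,1}_{\loc}(\C)$.

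\begin{theorem}[Characterization]\label{theorem:characterization}
For a compact set $E\subset\C$ the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item\label{c:images} The set $f(E)$ is conformally removable for each David homeomorphism $f$ of $\C$.
\item\label{c:david} $|E|=0$, and each homeomorphism of $\C$ that is a David map on $\C\setminus E$ is a David map on $\C$.
\item\label{c:sobolev} $|E|=0$, and $E$ is removable for continuous $W^{1,P}$ functions.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{section:characterization}. The sufficiency of \ref{c:sobolev} follows the argument of \cite{LMMN}. For its necessity, we change coordinates by a David map that stretches in the direction of the gradient of a given function, so that the function acquires finite Dirichlet energy.

Condition \ref{c:sobolev} can be checked geometrically. Let $k_\Omega$ denote the quasihyperbolic metric of a domain $\Omega$. Jones--Smirnov \cite{JS} proved that the boundary of a bounded domain $\Omega$ is conformally removable if $k_\Omega(\cdot,z_0)\in L^2(\Omega)$. One additional power suffices for all David images.

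\begin{theorem}\label{theorem:qh}
Let $\Omega\subset\C$ be a bounded domain with $k_\Omega(\cdot,z_0)\in L^3(\Omega)$ for some $z_0\in\Omega$. Then $f(\partial\Omega)$ is conformally removable for each David homeomorphism $f$ of $\C$.
\end{theorem}

The quasihyperbolic metric of a H\"older domain is exponentially integrable \cite{SS}, so Theorem \ref{theorem:qh} extends the result of \cite{LMMN} from John domains to H\"older domains. By \cite{GS}, it applies to connected Julia sets of Collet--Eckmann polynomials.

Finally, Question \ref{question} has a positive answer if the sets $\{K_f>t\}$ are small in capacity rather than in area. For a measurable set $A\subset\C$ let
$$\scap(A)=\inf\bigl\{\|\varphi\|_{W^{1,2}(\C)}^2:\varphi\geq1\text{ a.e.\ on }A\bigr\}.$$

\begin{theorem}\label{theorem:capacity}
Let $f$ be a David homeomorphism of $\C$ such that
$$\lim_{t\to\infty}\scap(B\cap\{K_f>t\})=0$$
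for each disk $B$. Then $f$ maps conformally removable compact sets onto conformally removable sets.
\end{theorem}

It is not enough for the limit to be small, since the map of Theorem \ref{theorem:example} can be conjugated by a dilation so that it is the identity outside an arbitrarily small disk. Theorems \ref{theorem:qh} and \ref{theorem:capacity} are proved in Section \ref{section:sufficient}.

The preprints \cite{N26,Ope} enter only through Theorem \ref{theorem:equivalence} below, and in two places. The first is the necessity of \ref{c:sobolev} in Theorem \ref{theorem:characterization}. The second is Theorem \ref{theorem:capacity}, whose proof without them gives the conclusion for compact $\CNED$ sets, defined in the next section. Theorems \ref{theorem:example} and \ref{theorem:qh} do not depend on these preprints.

\section{Preliminaries}

We use the Euclidean metric, and integrals without a specified measure are with respect to area. The closed $r$-neighborhood of a set $A$ is denoted by $N_r(A)$. The function $P$ is increasing and convex, and $P(2t)\leq4P(t)$. We also have
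\begin{align}\label{young}
st\lesssim P(s)+t^2\log(e+t),\quad s,t\geq0.
\end{align}
This is clear if $t\leq s/\log(e+s)$. Otherwise $\log(e+s)\lesssim\log(e+t)$ and $st\leq t^2\log(e+s)$.

\begin{lemma}\label{lemma:line}
Let $w\colon[a,b]\to\R$ be continuous, let $Z\subset[a,b]$ be a compact set such that $w(Z)$ has length zero, and let $\rho\geq0$ be measurable. If $|w(t)-w(s)|\leq\int_s^t\rho$ whenever $[s,t]\subset[a,b]\setminus Z$, then $|w(b)-w(a)|\leq\int_a^b\rho$.
\end{lemma}

\begin{proof}
The image of each component $I$ of $[a,b]\setminus Z$ is an interval of length at most $\int_I\rho$. Hence the interval $w([a,b])$ has length at most $\int_a^b\rho$.
\end{proof}

\subsection{Removable sets and \textit{CNED} sets}

A set $E$ is $\CNED$, or countably negligible for extremal distance, if for any two disjoint continua the family of curves joining them has the same conformal modulus as its subfamily of curves meeting $E$ in a countable set. This notion is due to Ntalampekos \cite{N24a,N24b}. We need two properties of a compact $\CNED$ set $E\subset\C$.

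\begin{enumerate}[label=(C\arabic*)]
\item\label{cned:null} $|E|=0$ \cite[Lemma 2.5]{N24b}.
\smallskip
\item\label{cned:perturb} For each non-negative Borel function $\rho\in L^2(\C)$ there is a curve family $\Gamma_0$ of modulus zero with the following property. If $\gamma\notin\Gamma_0$ is rectifiable and has distinct endpoints outside $E$, and $\varepsilon>0$, then there is a simple rectifiable curve $\widetilde\gamma$ with the same endpoints that meets $E$ in a countable set and satisfies $\int_{\widetilde\gamma}\rho\,ds\leq\int_\gamma\rho\,ds+\varepsilon$. This is contained in \cite[Theorem 2.2]{N23}.
\end{enumerate}

Conformally removable sets also have area zero, by the measurable Riemann mapping theorem. The next result rests on \cite[Theorem 5.1]{Ope}.

\begin{theorem}[{\cite[Theorem 1.5]{N26}}]\label{theorem:equivalence}
Let $E\subset\C$ be compact and conformally removable. Then $E$ is $\CNED$, and each continuous function on $\C$ that lies in $W^{1,2}(\C\setminus E)$ lies in $W^{1,2}(\C)$.
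\end{theorem}

We denote logarithmic capacity by $\lcap$. An interval of length $\ell$ has capacity $\ell/4$. For Borel sets $A_j\subset[0,1]$ we have \cite[Theorem 5.1.4]{Ran}
\begin{align}\label{subadditive}
\frac1{\log(1/\lcap(\bigcup_jA_j))}\leq\sum_j\frac1{\log(1/\lcap(A_j))}.
\end{align}

\begin{theorem}[{Wu \cite{Wu}; see also \cite[Theorem 1.2]{Raj}}]\label{theorem:wu}
Let $C,F\subset\R$ be Cantor sets with $\lcap([0,1]\setminus F)<\lcap([0,1])$. Then $C\times F$ is not conformally removable.
\end{theorem}

\subsection{David maps}

The Beltrami coefficient of a David map $f$ is $\mu_f=f_{\bar z}/f_z$, so that $K_f=(1+|\mu_f|)/(1-|\mu_f|)$ a.e. Postcomposition with a conformal map gives a David map with the same coefficient. We always have $\int_AJ_f\leq|f(A)|$. We use the following facts; see \cite{Dav} and \cite[Chapter 20]{AIM} for the first three.

\begin{enumerate}[label=(D\arabic*)]
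\item\label{d:existence} Let $\mu$ be measurable on $\C$ with $|\mu|<1$ a.e. If $\exp\bigl(\alpha\frac{1+|\mu|}{1-|\mu|}\bigr)$ is integrable with respect to spherical measure for some $\alpha>0$, then $\mu=\mu_f$ a.e.\ for a David homeomorphism $f$ of $\C$.
\smallskip
\item\label{d:uniqueness} If $f$ and $F$ are David maps on an open set $U$ and $\mu_f=\mu_F$ a.e., then $F\circ f^{-1}$ is conformal on $f(U)$.
\smallskip
\item\label{d:inverse} If $f$ is a David homeomorphism of $\C$, then $f^{-1}\in W^{1,2}_{\loc}(\C)$. Both $f$ and $f^{-1}$ are differentiable a.e.\ and preserve sets of area zero. In particular, their Jacobians are positive a.e.\ and the change of variables formula holds for both.
\smallskip
\item\label{d:regularity} If $f$ is a David homeomorphism of $\C$ and $e^{pK_f}\in L^1_{\loc}(\C)$, then $\|Df\|^2\log^{\beta-1}(e+\|Df\|)\in L^1_{\loc}(\C)$ for $0<\beta<p$ \cite[Theorem 1.1]{AGRS}.
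\end{enumerate}

\begin{lemma}\label{lemma:chain}
Let $\phi$ be a homeomorphism of $\C$ such that $\phi$ or $\phi^{-1}$ is a David map. Let $U\subset\C$ be open and let $w\in W^{1,1}_{\loc}(U)$ be continuous. Suppose that the mollifications $w_j$ of $w$ satisfy
$$\int_A|\nabla w_j-\nabla w|\,\|D\phi^{-1}\|\to0$$
for each compact set $A\subset U$. Then $w\circ\phi\in W^{1,1}_{\loc}(\phi^{-1}(U))$ and $\nabla(w\circ\phi)=D\phi^{T}(\nabla w\circ\phi)$ a.e.
\end{lemma}

\begin{proof}
The conclusion holds for the smooth functions $w_j$, and $w_j\circ\phi\to w\circ\phi$ locally uniformly. An invertible $2\times2$ matrix $M$ satisfies $\|M\|=\|M^{-1}\||\det M|$. Hence, by \ref{d:inverse},
$$\int_{\phi^{-1}(A)}\bigl(|\nabla w_j-\nabla w|\circ\phi\bigr)\,\|D\phi\|=\int_A|\nabla w_j-\nabla w|\,\|D\phi^{-1}\|.$$
Therefore $\nabla(w_j\circ\phi)\to D\phi^T(\nabla w\circ\phi)$ in $L^1_{\loc}(\phi^{-1}(U))$.
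\end{proof}

\section{Removability for David maps}\label{section:characterization}

\begin{proof}[Proof of Theorem \ref{theorem:characterization}]
Condition \ref{c:images}, applied to the identity, gives $|E|=0$. So we may assume throughout that $|E|=0$.

\smallskip
\noindent
\textbf{Equivalence of \ref{c:images} and \ref{c:david}.}
Assume \ref{c:david}. Let $f$ be a David homeomorphism of $\C$, and let $h$ be a homeomorphism of $\C$ that is conformal off $f(E)$. Then $h\circ f$ is a David map on $\C\setminus E$, and hence on $\C$. Its Beltrami coefficient equals $\mu_f$ a.e., so $h$ is conformal on $\C$ by \ref{d:uniqueness}.

Conversely, assume \ref{c:images}, and let $F$ be a homeomorphism of $\C$ that is a David map on $\C\setminus E$. By \ref{d:existence} there is a David homeomorphism $f$ of $\C$ with $\mu_f=\mu_F$ a.e. By \ref{d:uniqueness}, $F\circ f^{-1}$ is conformal off $f(E)$. Thus it is affine, and $F$ is a David map on $\C$.

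\smallskip
\noindent
\textbf{Sufficiency of \ref{c:sobolev}.}
Assume \ref{c:sobolev}, and let $F$ be a homeomorphism of $\C$ that is a David map on $\C\setminus E$, with exponent $\alpha$. Considering separately the points where $\|DF\|\geq e^{\alpha K_F/2}$ and the remaining points, we obtain
$$P(\|DF\|)\leq2\alpha^{-1}J_F+e^{\alpha K_F}\quad\text{a.e.\ on }\C\setminus E.$$
The right-hand side is integrable on $B\setminus E$ for each disk $B$. By \ref{c:sobolev}, both coordinates of $F$ lie in $W^{1,1}_{\loc}(\C)$. Since $|E|=0$, this proves \ref{c:david}.

\smallskip
\noindent
\textbf{Necessity of \ref{c:sobolev}.}
Assume \ref{c:images}, and let $u$ be as in the definition of removability for continuous $W^{1,P}$ functions. After multiplying by a smooth cutoff function that equals $1$ near $E$, we may assume that $u$ has compact support. We regard $\nabla u$ as a function defined a.e.\ on $\C$. Then $P(|\nabla u|)$ and $|\nabla u|$ are integrable. Set
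$$K=\max\Bigl\{1,\frac13\log(e+|\nabla u|)\Bigr\}\quad\text{and}\quad\mu=\frac{K-1}{K+1}\cdot\frac{u_{\bar z}}{u_z},$$
with $\mu=0$ where $\nabla u=0$. Since $e^{3K}\leq e^3+|\nabla u|$, property \ref{d:existence} provides a David homeomorphism $f$ of $\C$ with $\mu_f=\mu$ and $K_f=K$ a.e. The factor $1/3$ allows us to apply \ref{d:regularity} with $p=3$ and $\beta=2$, which gives
\begin{align}\label{regularity}
\|Df\|^2\log(e+\|Df\|)\in L^1_{\loc}(\C).
\end{align}

We claim that the continuous, compactly supported function $v=u\circ f^{-1}$ lies in $W^{1,2}(\C\setminus f(E))$. Let $A\subset\C\setminus E$ be compact and let $u_j$ be the mollifications of $u$. Since $P$ is convex and doubling, $\int_AP(\lambda|\nabla u_j-\nabla u|)\to0$ for each $\lambda>0$. By \eqref{young},
$$\limsup_{j\to\infty}\int_A|\nabla u_j-\nabla u|\,\|Df\|\lesssim\frac1\lambda\int_A\|Df\|^2\log(e+\|Df\|).$$
In view of \eqref{regularity}, letting $\lambda\to\infty$ shows that the left-hand side is zero. Lemma \ref{lemma:chain}, with $\phi=f^{-1}$, now shows that $v\in W^{1,1}_{\loc}(\C\setminus f(E))$ and $\nabla v\circ f=(Df^T)^{-1}\nabla u$ a.e.

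Write $\nabla u=|\nabla u|e^{i\theta}$. Then $\mu=|\mu|e^{2i\theta}$, so $e^{i\theta}$ is a direction of maximal stretching of $Df$. It follows that $|\nabla v|\circ f=|\nabla u|/\|Df\|$ a.e. Therefore
$$\int_{\C\setminus f(E)}|\nabla v|^2=\int_{\C\setminus E}\frac{|\nabla u|^2J_f}{\|Df\|^2}=\int_{\C\setminus E}\frac{|\nabla u|^2}{K}\leq3\int_{\C\setminus E}P(|\nabla u|)<\infty,$$
which proves the claim.

By \ref{c:images}, $f(E)$ is conformally removable, so $v\in W^{1,2}(\C)$ by Theorem \ref{theorem:equivalence}. Since $\|Df^{-1}\|\in L^2_{\loc}(\C)$, Lemma \ref{lemma:chain} applies to $w=v$, $\phi=f$, and $U=\C$. We conclude that $u=v\circ f\in W^{1,1}_{\loc}(\C)$.
\end{proof}

\section{Quasihyperbolic and capacity conditions}\label{section:sufficient}

The first proof adapts the method of shadows of Jones--Smirnov \cite{JS}.

\begin{proof}[Proof of Theorem \ref{theorem:qh}]
We verify condition \ref{c:sobolev} of Theorem \ref{theorem:characterization} for $\partial\Omega$. Implicit constants may depend on $\Omega$ and $z_0$.

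\smallskip
\noindent
\textbf{The Whitney tree.}
Let $\mathcal W$ be a Whitney decomposition of $\Omega$ into closed dyadic squares, and let $\ell(Q)$ be the side length of $Q$. Call two squares adjacent if they share a non-degenerate segment. The side lengths of adjacent squares differ by a factor of at most $4$. Fix $Q_0\in\mathcal W$ containing $z_0$, and let $q(Q)$ be the least number of squares in a chain of adjacent squares from $Q_0$ to $Q$. The standard estimate $q(Q)\lesssim1+k_\Omega(z,z_0)$, $z\in Q$, gives
$$\sum_{Q\in\mathcal W}\ell(Q)^2q(Q)^3<\infty.$$
For each $Q\neq Q_0$ choose an adjacent square $Q^*$ with $q(Q^*)=q(Q)-1$, which we call the parent of $Q$. This turns $\mathcal W$ into a rooted tree of bounded degree. We write $Q'\preceq Q$ if $Q'=Q$ or $Q'$ is a descendant of $Q$. Let $T(Q)$ be the closure of $\bigcup_{Q'\preceq Q}Q'$, and let $s(Q)=\diam T(Q)$.

Along a chain descending from $Q$, the function $q$ takes the values $q(Q),q(Q)+1,\dots$. Applying the Cauchy--Schwarz inequality to the sum of the side lengths in such a chain, we find that
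$$s(Q)^2\lesssim\frac1{q(Q)}\sum_{Q'\preceq Q}\ell(Q')^2q(Q')^2.$$
For each $Q'$ there are exactly $q(Q')$ squares $Q$ with $Q'\preceq Q$. Hence
\begin{align}\label{shadows}
\sum_{Q\in\mathcal W}q(Q)s(Q)^2\lesssim\sum_{Q'\in\mathcal W}\ell(Q')^2q(Q')^3<\infty.
\end{align}

For each $m\in\N$ there are finitely many squares with $q(Q)\leq m$, so the sets $T(Q)$ with $q(Q)=m$ cover $\partial\Omega$. By \eqref{shadows}, $|\partial\Omega|=0$. Moreover, for $z\in\partial\Omega$ the squares $Q$ with $z\in T(Q)$ form an infinite rooted subtree. By K\"onig's lemma this subtree contains an infinite branch, and by \eqref{shadows} the squares of this branch converge to $z$.

\smallskip
\noindent
\textbf{Absolute continuity on lines.}
Let $u$ be as in the definition of removability for continuous $W^{1,P}$ functions, with $E=\partial\Omega$. Denote by $u_Q$ the average of $u$ on $Q$, and set $a(Q)=|u_Q-u_{Q^*}|$ for $Q\neq Q_0$. The Poincar\'e inequality and \eqref{young} give
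$$a(Q)s(Q)\lesssim\int_{Q\cup Q^*}|\nabla u|\frac{s(Q)}{\ell(Q)}\lesssim\int_{Q\cup Q^*}P(|\nabla u|)+s(Q)^2\log\Bigl(e+\frac{s(Q)}{\ell(Q)}\Bigr).$$
Since $\ell(Q)\geq4^{-q(Q)}\ell(Q_0)$ and $s(Q)\leq\diam\Omega$, the logarithm is at most a constant multiple of $q(Q)$. By \eqref{shadows}, $\sum_Qa(Q)s(Q)<\infty$.

For a horizontal line $L$, let $\mathcal W_L$ be the family of squares $Q$ with $T(Q)\cap L\neq\emptyset$. The heights of the lines that meet $T(Q)$ form a set of length at most $s(Q)$. Thus, for a.e.\ $L$,
\begin{align}\label{linesum}
\sum_{Q\in\mathcal W_L\setminus\{Q_0\}}a(Q)<\infty.
\end{align}
Fix such a line and $m\in\N$. For $Q\in\mathcal W_L$ with $q(Q)=m$, consider the union of the closed intervals with endpoints $u_{Q'}$ and $u_{(Q')^*}$, over all descendants $Q'\in\mathcal W_L$ of $Q$. This union is an interval, because $\mathcal W_L$ is closed under taking parents. For each $z\in L\cap\partial\Omega$, the branch found above lies in $\mathcal W_L$, and the averages of $u$ along it converge to $u(z)$. So the closures of these finitely many intervals cover $u(L\cap\partial\Omega)$. Their total length is at most the part of the sum \eqref{linesum} with $q(Q)>m$. Letting $m\to\infty$, we see that $u(L\cap\partial\Omega)$ has length zero.

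On a.e.\ line $L$, the function $u$ is locally absolutely continuous off $\partial\Omega$, and $|\nabla u|$ is integrable on bounded subsets of $L\setminus\partial\Omega$. By Lemma \ref{lemma:line}, $u$ is locally absolutely continuous on $L$. The same holds for vertical lines. Since $|\nabla u|$ is integrable on bounded sets, $u\in W^{1,1}_{\loc}(\C)$.
\end{proof}

In the proof of Theorem \ref{theorem:capacity} we cut off the set where the distortion is large. This set may be dense, so the cutoff functions cannot in general be continuous. The next lemma shows that this causes no difficulty for $\CNED$ sets.

\begin{lemma}\label{lemma:product}
Let $E\subset\C$ be a compact $\CNED$ set, let $u\colon\C\to\R$ be continuous, and let $\psi\in W^{1,2}(\C)$ be bounded and compactly supported. If $u\psi\in W^{1,2}(\C\setminus E)$, then $u\psi\in W^{1,2}(\C)$.
\end{lemma}

\begin{proof}
Every $W^{1,2}$ function on an open set has a representative with an upper gradient in $L^2$ \cite[Theorem 7.4.5]{HKST}. Choose such a representative of $\psi$ on $\C$, with upper gradient $\rho_0$, and set $w=u\psi$. Choose also such a representative $\widetilde w$ of $w$ on $\C\setminus E$, with upper gradient $\rho_1$. We set $\rho_1=0$ on $E$, and we redefine $\rho_1$ to be $\infty$ on a Borel subset of $\C\setminus E$ of area zero that contains $\{\widetilde w\neq w\}$. Let $\rho=\rho_0+\rho_1\in L^2(\C)$.

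Let $\gamma$ be a non-constant rectifiable curve with endpoints $a,b$ and $\int_\gamma\rho\,ds<\infty$. Then $w$ is continuous along $\gamma$. If $\gamma$ avoids $E$, then $\widetilde w$ is also continuous along $\gamma$ and agrees with $w$ a.e.\ with respect to arc length, hence everywhere on $\gamma$. In this case,
\begin{align}\label{uppergradient}
|w(b)-w(a)|\leq\int_\gamma\rho\,ds.
\end{align}
By Lemma \ref{lemma:line}, \eqref{uppergradient} also holds if $\gamma$ is simple and meets $E$ in a countable set. By \ref{cned:perturb}, it therefore holds for all rectifiable curves with endpoints outside $E$, apart from a family $\Gamma_0$ of modulus zero.

For a.e.\ horizontal or vertical line $L$, no segment of $L$ belongs to $\Gamma_0$, the function $\rho$ is locally integrable on $L$, and $L\setminus E$ is dense in $L$ by \ref{cned:null}. Since $w$ is continuous on such a line, \eqref{uppergradient} holds for all of its segments. Thus $w$ is absolutely continuous on a.e.\ line parallel to an axis, with partial derivatives bounded by $\rho$.
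\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:capacity}]
Let $E$ be conformally removable. By Theorem \ref{theorem:equivalence}, $E$ is $\CNED$. Let $h$ be a homeomorphism of $\C$ that is conformal off $f(E)$, and set $F=h\circ f$. On $\C\setminus E$ this is a David map with $\mu_F=\mu_f$. By \ref{cned:null} and \ref{d:uniqueness}, it suffices to show that each coordinate $u$ of $F$ lies in $W^{1,1}_{\loc}(\C)$.

Fix an open disk $B\supset E$ and $\eta\in C_c^\infty(B)$ with $0\leq\eta\leq1$ and $\eta=1$ near $E$. We have $|\nabla u|^2\leq K_fJ_F$ a.e., and both $K_f$ and $J_F$ are integrable on $B\setminus E$. In particular, $|\nabla u|\in L^1(B\setminus E)$.

By hypothesis there are functions $\varphi_j$ converging to $0$ in $W^{1,2}(\C)$ such that $0\leq\varphi_j\leq1$ and $\varphi_j=1$ a.e.\ on $B\cap\{K_f>j\}$. Set $\psi_j=\eta(1-\varphi_j)$. Then $\psi_j^2|\nabla u|^2\leq jJ_F\chi_B$ a.e., so $u\psi_j\in W^{1,2}(\C\setminus E)$. By Lemma \ref{lemma:product}, $u\psi_j\in W^{1,2}(\C)$. As $j\to\infty$, we have $u\psi_j\to u\eta$ and
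$$\nabla(u\psi_j)=\psi_j\nabla u+u\nabla\psi_j\to\eta\nabla u+u\nabla\eta$$
in $L^1(\C)$. Hence $u\eta\in W^{1,1}(\C)$, and so $u\in W^{1,1}_{\loc}(\C)$.
\end{proof}

\section{The counterexample}\label{section:example}

We now prove Theorem \ref{theorem:example}. At each scale of the construction, the non-removable set $f(E)$ looks like finitely many vertical walls pierced by very small gaps. The map $f^{-1}$ widens the gaps by radial stretchings, until the walls are almost negligible for the Dirichlet integral. The distortion needed for this does not depend on the number of gaps. On the other hand, the area on which the distortion is used tends to zero as the number of gaps grows.

We begin with a classical criterion; compare \cite{Hed}.

\begin{lemma}\label{lemma:ned}
Let $E\subset\C$ be a Cantor set. Suppose that for each $\psi\in C_c^\infty(\C)$ and $\varepsilon>0$ there is a compactly supported function $\psi'\in W^{1,2}(\C)$ that is locally constant in a neighborhood of $E$ and satisfies $\|\nabla\psi-\nabla\psi'\|_{L^2}<\varepsilon$. Then $E$ is $\NED$.
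\end{lemma}

\begin{proof}
Taking $\psi(z)=\operatorname{Re}z$ near $E$ gives $|E|\leq\varepsilon^2$, so $|E|=0$. Let $h$ be a conformal embedding of $\widehat\C\setminus E$, normalized by a M\"obius transformation so that $h(z)=z+O(1/z)$ at $\infty$. Then $h$ is bounded and injective near $E$, so $h'-1\in L^2(\C\setminus E)$. Let $u$ be the real or the imaginary part of $h(z)-z$, and let $V\in L^2(\C;\R^2)$ be equal to $\nabla u$ off $E$.

If $\psi'$ is as in the statement, then $\nabla\psi'$ has compact support in $\C\setminus E$. Choose $\eta\in C_c^\infty(\C\setminus E)$ equal to $1$ near this support. With $\nabla^\perp=(-\partial_y,\partial_x)$, we have
$$\int V\cdot\nabla^\perp\psi'=\int\nabla(\eta u)\cdot\nabla^\perp\psi'=0.$$
By approximation, $\int V\cdot\nabla^\perp\psi=0$ for all $\psi\in C_c^\infty(\C)$. Hence $V=\nabla v$ for some $v\in W^{1,2}_{\loc}(\C)$, and $u-v$ is constant on the connected set $\C\setminus E$. It follows that $h\in W^{1,2}_{\loc}(\C)$. By Weyl's lemma $h$ extends to an entire function, so $h(z)=z$.
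\end{proof}

For a finite set $X\subset\R$, $N\in\N$, and $0<s\leq1/(4N)$, we define
$$I(N,s)=[0,1]\setminus\bigcup_{k=0}^N\Bigl(\frac kN-s,\frac kN+s\Bigr)\quad\text{and}\quad S(X,N,s)=X\times I(N,s).$$

\begin{lemma}\label{lemma:walls}
Suppose that distinct points of $X$ are more than $1/N$ apart. For each compactly supported $L$-Lipschitz function $\theta\colon\C\to\R$ there is a compactly supported Lipschitz function $\theta'$ that is locally constant in a neighborhood of $S(X,N,s)$ and satisfies
$$\int|\nabla\theta'-\nabla\theta|^2\leq cL^2\,\frac{\#X}{N}\log\frac1{Ns},$$
where $c$ is an absolute constant.
\end{lemma}

\begin{proof}
The set $S(X,N,s)$ consists of $N\cdot\#X$ segments $\sigma=\{x_0\}\times[a+s,b-s]$, where $b-a=1/N$. Given such a segment, let $d(y)=\min\{y-a,b-y\}$ and $\tau(t)=\min\{1,\max\{0,t\}\}$. Define
$$\zeta_\sigma(x+iy)=\tau\Bigl(2-\frac{2|x-x_0|}{d(y)}\Bigr)\,\tau\Bigl(\frac{4d(y)}s-2\Bigr)$$
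for $a<y<b$, and $\zeta_\sigma=0$ elsewhere. This function is Lipschitz and equals $1$ near $\sigma$. It is supported in the set $\{|x-x_0|\leq d(y),\ d(y)\geq s/2\}$, on which $|\nabla\zeta_\sigma|\lesssim1/d(y)$ a.e. Therefore
$$\int|\nabla\zeta_\sigma|^2\lesssim\int_{s/2}^{1/(2N)}\frac{dt}t=\log\frac1{Ns}.$$
The supports of the functions $\zeta_\sigma$ are pairwise disjoint and have diameter at most $1/N$. Choose $z_\sigma\in\sigma$ and set
$$\theta'=\theta+\sum_\sigma\zeta_\sigma\cdot(\theta(z_\sigma)-\theta).$$
Then $\theta'=\theta(z_\sigma)$ near $\sigma$. On the support of $\zeta_\sigma$ we have $|\theta(z_\sigma)-\theta|\leq L/N$. So the Dirichlet integral of each summand is at most a constant multiple of $L^2N^{-2}(1+\log(1/(Ns)))$. Since $\log(1/(Ns))\geq\log4>1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:example}]
We may assume that $\omega(t)\leq e^{-t}$. Fix functions $\psi_j\in C_c^\infty(\C)$, $j\in\N$, whose gradients are $L^2$-dense in $\{\nabla\psi:\psi\in C_c^\infty(\C)\}$.

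\smallskip
\noindent
\textbf{Notation for the construction.}
We will choose $\kappa_n\geq2$, $N_n\in\N$, and $\delta_n>0$, $n\in\N$, subject to
\begin{align}\label{scales}
\delta_0=1,\quad 1/N_n\leq\delta_{n-1},\quad\text{and}\quad\delta_n\leq\delta_{n-1}/4.
\end{align}
Let $X_n$ be the set of the $2^{n-1}$ numbers $\sum_{k=1}^{n-1}\pm\delta_k$, with $X_1=\{0\}$. Distinct points of $X_n$ are more than $\delta_{n-1}$ apart. Set
$$R_n=\frac1{4N_n},\quad r_n=R_n\exp(-2^{n+2}N_n),\quad s_n=R_n\exp(-2^{n+2}N_n/\kappa_n),$$
and
$$S_n=S(X_n,N_n,r_n),\quad S_n^*=S(X_n,N_n,s_n).$$
Let $B_n$ be the union of the closed disks of radius $R_n$ centered at the points $x+ik/N_n$, where $x\in X_n$ and $0\leq k\leq N_n$. These disks are pairwise disjoint and lie in $D=\{|z|<2\}$. Define $g_n$ to be the identity outside $B_n$, and on the disk with center $a$ let
$$g_n(a+re^{i\vartheta})=a+R_n(r/R_n)^{1/\kappa_n}e^{i\vartheta}.$$
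Then $g_n$ is a $\kappa_n$-quasiconformal homeomorphism of $\C$ that moves points by at most $R_n$, and $g_n(S_n)=S_n^*$. Finally, let
$$G_n=g_1\circ\dots\circ g_n\quad\text{and}\quad T_n=\kappa_1\cdots\kappa_n,$$
where $G_0$ is the identity and $T_0=1$. The map $G_n$ is $T_n$-quasiconformal and equals the identity outside $D$.

\smallskip
\noindent
\textbf{Choice of the parameters.}
Suppose that the parameters with index less than $n$ have been chosen. This determines $X_n$ and $G_{n-1}$. Let $\varepsilon=T_{n-1}^{-1/2}/n$. For $j\leq n$, the function $\psi_j\circ G_{n-1}$ lies in $W^{1,2}(\C)$, so there is $\theta_j\in C_c^\infty(\C)$ with
$$\|\nabla\theta_j-\nabla(\psi_j\circ G_{n-1})\|_{L^2}<\varepsilon/2.$$
Let $L$ be a common Lipschitz constant of $\theta_1,\dots,\theta_n$. For the set $S_n^*$, the bound in Lemma \ref{lemma:walls} equals
$$cL^2\,2^{n-1}\Bigl(\frac{\log4}{N_n}+\frac{2^{n+2}}{\kappa_n}\Bigr).$$
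We first fix $\kappa_n$ so that this is less than $\varepsilon^2/4$ for all sufficiently large $N_n$.

As $N_n\to\infty$, we have $R_n\to0$ and $|B_n|\leq2^{n}\pi N_nR_n^2\to0$. The map $G_{n-1}$ is uniformly continuous and its Jacobian is integrable on $D$. We may therefore fix $N_n$ so large that the above bound is less than $\varepsilon^2/4$, that $1/N_n\leq\delta_{n-1}$, and that
\begin{align}
|B_n|+|G_{n-1}(B_n)|&\leq2^{-n}\omega(T_n),\label{area}\\
\sup_{\C}|G_n-G_{n-1}|&\leq2^{-n}.\label{cauchy}
\end{align}

For $j\leq n$, let $\theta_j'$ be given by Lemma \ref{lemma:walls} for $\theta_j$ and $S_n^*$, and set $\psi_{j,n}=\theta_j'\circ G_{n-1}^{-1}$. This is a compactly supported function in $W^{1,2}(\C)$. By the quasi-invariance of the Dirichlet integral,
\begin{align}\label{approximation}
\|\nabla\psi_{j,n}-\nabla\psi_j\|_{L^2}\leq T_{n-1}^{1/2}\varepsilon=1/n.
\end{align}
The functions $\psi_{j,n}$, $j\leq n$, are locally constant on an open neighborhood $O_n$ of $G_{n-1}(S_n^*)=G_n(S_n)$. Lastly, we fix $\delta_n\leq\delta_{n-1}/4$ so small that
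\begin{align}\label{neighborhood}
G_n(N_{2\delta_n}(S_n))\subset O_n.
\end{align}
This completes the induction.

\smallskip
\noindent
\textbf{The homeomorphism.}
By \eqref{cauchy}, $G_n$ converges uniformly to a map $g$. Since $G_n^{-1}=g_n^{-1}\circ G_{n-1}^{-1}$ and $\sum R_n<\infty$, the maps $G_n^{-1}$ converge uniformly to a map $f$. Thus $f$ and $g$ are mutually inverse homeomorphisms of $\C$, equal to the identity outside $D$.

We have $G_n=G_{n-1}$ outside $B_n$, and $G_n^{-1}=G_{n-1}^{-1}$ outside $G_{n-1}(B_n)$. By induction on $n$, for each $t\geq1$ and up to sets of area zero,
\begin{align}\label{levelsets}
\{K_{G_n}>t\}\subset\bigcup_{k:\,T_k>t}B_k\quad\text{and}\quad\{K_{G_n^{-1}}>t\}\subset\bigcup_{k:\,T_k>t}G_{k-1}(B_k).
\end{align}
By \eqref{area} and the monotonicity of $\omega$, the areas of the two unions add up to at most $\omega(t)$. In particular,
$$\int_D\|DG_n\|^2=\int_DK_{G_n}J_{G_n}=\int_DK_{G_n^{-1}}\leq|D|+\int_1^\infty\omega(t)\,dt,$$
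and the same bound holds for $G_n^{-1}$. Hence $f,g\in W^{1,2}_{\loc}(\C)$.

Outside $\bigcup_{k>n}B_k$ we have $g=G_n$, and so $Dg=DG_n$ a.e.\ there. Similarly, $Df=DG_n^{-1}$ a.e.\ outside $\bigcup_{k>n}G_{k-1}(B_k)$. The areas of these unions tend to zero as $n\to\infty$. It follows that $g$ and $f$ have positive Jacobians a.e., and that \eqref{levelsets} holds with $g$ and $f$ in place of $G_n$ and $G_n^{-1}$. Since $\omega(t)\leq e^{-t}$, both are David maps. This proves (i).

\smallskip
\noindent
\textbf{The non-removable set.}
Let $C$ be the set of all sums $\sum_{k=1}^\infty\pm\delta_k$. By \eqref{scales}, $C$ is a Cantor set. The compact set $F_0=\bigcap_nI(N_n,r_n)$ contains no interval, because $N_n\to\infty$. Let $F$ be its perfect part, so that $F_0\setminus F$ is countable. Then $[0,1]\setminus F$ is the union of a countable set and, for each $n$, of $N_n+1$ intervals of capacity at most $r_n$. By \eqref{subadditive},
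$$\frac1{\log(1/\lcap([0,1]\setminus F))}\leq\sum_{n=1}^\infty\frac{N_n+1}{2^{n+2}N_n}\leq\frac12.$$
Thus $\lcap([0,1]\setminus F)\leq e^{-2}<1/4=\lcap([0,1])$. In particular $F$ is non-empty, so it is a Cantor set. We define
$$E=g(C\times F).$$
Then $E$ is a Cantor set, and $f(E)=C\times F$ is not conformally removable by Theorem \ref{theorem:wu}. This proves (iii).

\smallskip
\noindent
\textbf{The removable set.}
Fix $n\in\N$. By \eqref{scales}, each point of $C$ is within distance $4\delta_n/3$ of $X_n$. Since $F\subset I(N_n,r_n)$, we have $C\times F\subset N_{4\delta_n/3}(S_n)$. For $m>n$, the map $g_{n+1}\circ\dots\circ g_m$ moves points by at most $\sum_{k>n}R_k\leq\delta_n/3$. Hence $G_m(C\times F)$ is contained in the compact set $G_n(N_{2\delta_n}(S_n))$. Letting $m\to\infty$ and using \eqref{neighborhood}, we obtain $E\subset O_n$.

Therefore each function $\psi_{j,n}$, $j\leq n$, is locally constant in a neighborhood of $E$. By \eqref{approximation} and the choice of the functions $\psi_j$, the hypothesis of Lemma \ref{lemma:ned} is satisfied. So $E$ is $\NED$, which proves (ii).
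\end{proof}

\end{document}
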